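# Trace identities for hyperbolic maps and their semiclassical defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unitarity implies identities which express the traces of low powers of a quantum map through the traces of arbitrarily high powers. Smilansky showed that the semiclassical traces of integrable maps are compatible with them, and left the chaotic case open. That question is answered here for cat maps perturbed by a small analytic kick. The long periodic orbits in Gutzwiller's formula determine the sum over orbits of any fixed period up to a defect of order $\hbar$, which is computed explicitly. The defect does not vanish for any nonconstant kick. Consequently, for all large dimensions in a set with bounded gaps, the semiclassical traces violate the exact identities and are not the traces of any matrix of that dimension.

## 1. Introduction

Let $U$ be a unitary matrix of dimension $M=(2\pi\hbar)^{-1}$ which quantizes an area-preserving map of the unit torus, and put $t_n={\rm tr}\,U^n$. Smilansky [1] observed that, if the spectrum is simple,
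$$\lim_{\epsilon\to0^+}\epsilon\sum_{n\ge n_0}t_n^*\,t_{n+\nu}\,e^{-n\epsilon}=t_\nu .\tag{1}$$
Semiclassically, $t_n$ is replaced by a sum $s_n$ over the points of period $n$. Since $n_0$ is arbitrary, compatibility with (1) means that the long orbits encode the short ones, an idea due to Berry [2]. Following Bogomolny [3], Smilansky verified this for integrable maps by stationary phase. His method does not extend to chaotic maps.

For linear cat maps $s_n=t_n$ exactly [4]. For the discontinuous baker map, numerical work shows that $s_n$ grows exponentially [5, 6]. Physical arguments about long-time semiclassics were given by Kaplan [7] and by Waltner and Richter [8]. For nonlinear Anosov maps, Faure [9] proved the trace formula with $\hbar$ corrections up to any multiple of $\log(1/\hbar)$. See [10] for a long-time formula for Schrödinger operators.

The closest earlier result is that of Faure and Tsujii [11], with an analogue for geodesic flows in [12]. For symplectic Anosov maps of the torus they obtained numbers $\lambda_1,\dots,\lambda_M$, which approach the unit circle as $M\to\infty$, such that
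$$\Big|s_n-\sum_j\lambda_j^n\Big|\le CM\theta^n,\qquad \theta<1 .$$
Thus the long orbits determine the $\lambda_j$. At a fixed period, however, this bound is of order $M$, whereas $s_\nu$ is of order one. It does not decide whether the short orbits are recovered.

The present paper finds the leading term of this remainder for perturbed cat maps:
$$\sum_j\lambda_j^\nu-s_\nu=i\hbar\sum_{f^\nu x=x}\frac{\beta_x\,e^{iS_x/\hbar}}{|\det(I-T_x)|^{3/2}}+o(\hbar).$$
Here $f$ is the classical map, $S_x$ the action, $T_x$ the monodromy matrix, and $\beta_x$ an explicit classical quantity. The short orbits are therefore recovered within the semiclassical accuracy. A sign argument then shows that exact recovery for all large $M$ occurs only for the linear map.

Section 2 extends the identities to eigenvalues off the unit circle. Section 3 introduces the maps. The results are stated and derived in section 4 and discussed in section 5. Two lemmas are proved in the appendices.

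## 2. Trace identities

For a sequence $u_n$ with $u_0=M$, and for $\nu\ge0$, $n_0\ge1$, put
$$E_\nu(\epsilon)=\sum_{n\ge n_0}u_n^*u_{n+\nu}e^{-n\epsilon}.$$
When $u_n=t_n$, the limit in (1) is the residue of $E_\nu$ at its only real pole, $\epsilon=0$. If the eigenvalues move slightly off the unit circle, this pole splits. The natural extension of the left side of (1) is then the sum $r_\nu$ of the residues at all real poles.

**Lemma 1.** Suppose that $u_n=\sum_{j=1}^M\lambda_j^n+O(2^{-n})$, with $\frac45<|\lambda_j|<\frac54$.

(a) $E_\nu$ is meromorphic for ${\rm Re}\,\epsilon>\log\frac58$, and there
$$r_\nu=\sum_jm_j\lambda_j^\nu,\qquad m_j=\#\{k:\arg\lambda_k=\arg\lambda_j\}.$$

(b) If $u_n$ satisfies (1) for all $\nu\ge0$, or if $u_n={\rm tr}\,B^n$ for some $M\times M$ matrix $B$, then $u_n=\sum_j\lambda_j^n$ exactly.

*Proof.* Up to a function analytic in the stated half-plane,
$$E_\nu(\epsilon)=\sum_{j,k}\lambda_j^\nu\,\frac{(\lambda_k^*\lambda_je^{-\epsilon})^{n_0}}{1-\lambda_k^*\lambda_je^{-\epsilon}} .$$
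The $(j,k)$ term has a real pole exactly when $\lambda_k^*\lambda_j>0$, and its residue is $\lambda_j^\nu$. This proves (a).

In $|z|<2$, the function $\sum u_nz^n$ has the principal parts $\mu_\lambda/(1-\lambda z)$, where $\mu_\lambda$ is the multiplicity of $\lambda$ among the $\lambda_j$. If $u_n={\rm tr}\,B^n$, the $\lambda_j$ therefore exhaust the spectrum of $B$.

If (1) holds, convergence of $E_0(\epsilon)$ for all $\epsilon>0$ forces $|\lambda_j|\le1$. Then (1) reads $u_\nu=\sum_{|\lambda|=1}\mu_\lambda^2\lambda^\nu$. Comparing principal parts shows that all $\lambda_j$ are simple and unimodular. ∎

The same computation applies to the identities of [1] with $k+1$ traces and $k$ parameters $\epsilon_i$. Their iterated real residues add up to $\sum_jm_j^k\lambda_j^\nu$.

## 3. Semiclassical quantization of perturbed cat maps

Fix an integer $a\ge3$ and $\sigma>0$. The kick is a real function
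$$V(q)=\sum_{k\ne0}v_ke^{2\pi ikq},\qquad \|V\|_\sigma=\sum_k|v_k|e^{\sigma|k|}\le\eta ,$$
where $\eta>0$ is small and depends only on $a$ and $\sigma$. Constants $C$ also depend only on $a$ and $\sigma$, unless a further dependence is indicated.

Put $W(q)=\frac a2q(q-1)+V(q)$. The generating function $W(q)-q\bar q$ defines an Anosov map $f$ of the torus, whose orbits satisfy
$$q_{j+1}+q_{j-1}=W'(q_j)\pmod 1 .$$
For $V=0$ this is a cat map $f_0$, with multiplier $\Lambda_0>2$ given by $\Lambda_0+\Lambda_0^{-1}=a$. The standard quantization [13, 14] is the unitary matrix
$$\langle\bar q|U|q\rangle=(iM)^{-1/2}e^{i[W(q)-q\bar q]/\hbar},\qquad q,\bar q\in M^{-1}\mathbb Z/\mathbb Z .$$

A point $x$ of period $n$ corresponds to a solution of $\nabla S(\mathbf q)=\mathbf m\in\mathbb Z^n$, where
$$S(\mathbf q)=\sum_{j\bmod n}[W(q_j)-q_jq_{j+1}].$$
Its action is $S_x=S(\mathbf q)-\mathbf m\cdot\mathbf q$ modulo 1. The Hessian $H$ of $S$ is positive, so no Maslov phases occur. If $\Lambda_x>1$ is the multiplier of the orbit, Hill's formula gives
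$$\Delta_x\equiv\det H=|\det(I-T_x)|=(\Lambda_x-1)^2/\Lambda_x .$$
The semiclassical traces are $s_0=M$ and
$$s_n=\sum_{f^nx=x}A_x,\qquad A_x=\Delta_x^{-1/2}e^{iS_x/\hbar}.$$

At fixed $n$, stationary phase (see appendix A) gives
$$t_n=s_n+i\hbar\sum_xA_xc_x+O(\hbar^2).\tag{2}$$
The coefficient is the usual two-loop correction [15, 16]. With $\tilde g=H^{-1}$, and a subscript $i$ on $W$ denoting evaluation at $q_i$,
$$c_x=-\frac18\sum_iW^{(4)}_i\tilde g_{ii}^2+\sum_{i,j}W'''_iW'''_j\Big(\frac18\tilde g_{ii}\tilde g_{ij}\tilde g_{jj}+\frac1{12}\tilde g_{ij}^3\Big).\tag{3}$$

Let $g$ be the inverse of the infinite Jacobi matrix along the orbit, which has diagonal entries $W''_j$ and off-diagonal entries $-1$. Let $c_x^\infty$ be (3) with $g$ in place of $\tilde g$, with $i$ running over one period and $j$ over $\mathbb Z$. Define
$$b(x)=-\frac12W^{(4)}_0g_{00}^2+\frac14W'''_0\sum_{j\in\mathbb Z}W'''_j\big(3g_{00}g_{0j}g_{jj}+g_{0j}^3\big),\qquad \beta_x=\sum_{i=0}^{n-1}b(f^ix).\tag{4}$$
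Both $c_x^\infty$ and $\beta_x$ are additive under repetition of the orbit.

**Lemma 2.** $c_x=c_x^\infty+\beta_x/\Delta_x$.

*Proof.* For $i\ge j$, write $g_{ij}=\xi_i^-\xi_j^+$, where $\xi^\pm$ solve the linearized recursion and $\xi^\pm_{j+n}=\Lambda_x^{\pm1}\xi^\pm_j$. For $0\le i-j<n$, summing over images gives
$$\tilde g_{ij}=\sum_lg_{i,j+ln}=\frac{\Lambda_x\,\xi_i^-\xi_j^++\xi_i^+\xi_j^-}{\Lambda_x-1}.$$
It follows that
$$\tilde g_{ii}\tilde g_{jj}=\Big(1+\frac4{\Delta_x}\Big)g_{ii}g_{jj},\qquad 
\tilde g_{ij}^3=\Big(1+\frac3{\Delta_x}\Big)\sum_lg_{i,j+ln}^3+\frac3{\Delta_x}g_{ii}g_{jj}\tilde g_{ij}.$$
Substituting in (3) proves the lemma. ∎

In the normal form version of the trace formula [9], $\beta_x$ corresponds, up to normalization, to the first Birkhoff invariant, which is the Anosov cocycle of [17]. This interpretation is not used below.

## 4. Compatibility of the semiclassical approximation

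Define
$$D_\nu(M)=\sum_{f^\nu x=x}\beta_x\,\Delta_x^{-3/2}\,e^{2\pi iMS_x}.$$

**Theorem 1.** For all large $M$ there are numbers $\lambda_1,\dots,\lambda_M$ such that
$$\big||\lambda_j|-1\big|\le C\hbar,\qquad \Big|s_n-\sum_j\lambda_j^n\Big|\le CM2^{-n}\quad(n\ge1).\tag{5}$$
For each fixed $\nu\ge1$, as $M\to\infty$,
$$\sum_j\lambda_j^\nu=s_\nu+i\hbar D_\nu(M)+o(\hbar).\tag{6}$$

Suppose that the phases of the $\lambda_j$ are distinct, which is the counterpart of the assumption made in [1]. By Lemma 1(a), the semiclassical traces then satisfy the trace identities in the form
$$r_0=M,\qquad r_\nu=s_\nu+i\hbar D_\nu(M)+o(\hbar).\tag{7}$$
The same holds for the identities with more than two traces.

**Theorem 2.** Let $0<\|V\|_\sigma\le\eta$. There are $\nu\ge1$, $c>0$ and a set of positive integers with bounded gaps, such that for all large $M$ in this set
$$\Big|\sum_j\lambda_j^\nu-s_\nu\Big|\ge c\hbar .$$
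For these $M$, the $s_n$ do not satisfy all the identities (1), and they are not the traces of the powers of any $M\times M$ matrix.

Neither theorem assumes anything about spectral degeneracies.

The proof rewrites $s_n$ exactly as a quantum path sum with a weak memory (section 4.1). Cutting the paths where the memory is absent produces the $\lambda_j$ (4.2) and their power sums (4.3). Theorem 2 then reduces to a classical computation (4.4).

### 4.1 The periodic orbit sum as a quantum path sum

Put $\rho=a-\frac12$, so that
$$2\le\sqrt{a+1}<\rho<\Lambda_0 .$$
A *density* is a series $\phi=\sum_{\mathbf k}\phi[\mathbf k]e_{\mathbf k}$, where $e_{\mathbf k}=e^{2\pi i\mathbf k\cdot\mathbf q}$ and $\mathbf k$ runs over the finitely supported integer sequences on $\mathbb Z$. Let $|\mathbf k|=\sum|k_j|$, and let $d(\mathbf k)$ be the diameter of the support, with $d(0)=0$. Define
$$\|\phi\|_{\sigma,\rho}=\sum_{\mathbf k}|\phi[\mathbf k]|\,e^{\sigma|\mathbf k|}\rho^{d(\mathbf k)},\qquad 
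\|\phi\|=\|\phi\|_{\sigma/4,\rho},\qquad |\phi|_*=\|\phi\|_{\sigma/4,1}.$$
The last norm is submultiplicative. Let $P_n\phi$ be the sum of $n$ consecutive translates of $\phi$, evaluated on $n$-periodic sequences.

For a function $\Psi$ of $n$ positions, put
$$\langle\Psi\rangle=\sum_{\mathbf q\in(M^{-1}\mathbb Z/\mathbb Z)^n}\Psi(\mathbf q)\prod_{j\bmod n}\langle q_{j+1}|U|q_j\rangle .$$
Each $\langle e_{\mathbf k}\rangle$ is the trace of a unitary matrix, so $|\langle\Psi\rangle|\le M|\Psi|_*$.

**Lemma 3.** For $n=1,2,\dots,\infty$ there are densities $\psi^n$, and $\hbar$-independent densities $\chi^n$, such that
$$\|\chi^n\|\le C,\qquad\|\psi^n+i\hbar\chi^n\|\le C\hbar^2,\qquad|\psi^n-\psi^\infty|_*\le C\rho^{-n}.$$
For finite $n$,
$$s_n=\langle e^{P_n\psi^n}\rangle .$$
Moreover, $P_\nu\chi^\infty=c_x^\infty$ on each orbit of period $\nu$.

Let $X$ be multiplication by $e^{2\pi iq}$, and $X_j=U^{-j}XU^j$. A *word* is a product $w=X_{j_1}^{\pm1}\cdots X_{j_p}^{\pm1}$. Its classical value is $w(x)=\prod_le^{\pm2\pi iq_{j_l}}$.

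**Lemma 4.** Fix $\nu\ge1$. If the times of a word of length $p$ lie in an interval of length $d$, then for all $M$
$$|{\rm tr}\,U^\nu w|\le C_\nu(p+1)(a+1)^{d/2}.$$
For each fixed word, ${\rm tr}\,U^\nu w-\sum_{f^\nu x=x}A_xw(x)\to0$ as $M\to\infty$.

These lemmas are proved in appendices A and B. Write $\hat\phi$ for the operator obtained from $\phi$ by replacing each $e_{\mathbf k}$ by $\prod_jX_j^{k_j}$, with later times on the left. Since $\sqrt{a+1}<\rho$, Lemma 4 gives
$$|{\rm tr}\,U^\nu\hat\phi|\le C_\nu\|\phi\|.\tag{8}$$
This saves a factor $M$ over the trivial bound.

### 4.2 The long orbits

Write $\psi=\psi^\infty$. Replacing $\psi^n$ by $\psi$ in Lemma 3 changes $s_n$ by at most $CMn\rho^{-n}e^{C\hbar n}\le CM2^{-n}$.

Translating individual Fourier modes does not change $P_n\psi$. We may therefore write $\psi=\sum_{d\ge0}\psi_d(q_0,\dots,q_d)$, where $\psi_d$ contains the modes of diameter $d$. Put $F_d=e^{\psi_d}-1$. Then
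$$\omega\equiv\sum_d\rho^d|F_d|_*\le C\hbar .$$
Expand the product
$$e^{P_n\psi}=\prod_{j\bmod n}\ \prod_{d\ge0}\big[1+F_d(q_j,\dots,q_{j+d})\big].$$
Say that the factor $F_d(q_j,\dots,q_{j+d})$ covers the $d$ bonds between sites $j$ and $j+d$. The terms which cover all $n$ bonds have total norm at most $\rho^{-n}e^{n\omega}$. They contribute $O(M2^{-n})$ to $s_n$.

In every other term, the uncovered bonds cut the ring into blocks. Let $\zeta_k(q_0,\dots,q_{k-1})$ be the sum of the products of factors which lie in a block of $k$ sites and cover all its inner bonds. Separating the products with at most one factor gives
$$\zeta_k=\delta_{k1}+\psi_{k-1}+\zeta_k',\qquad|\zeta_k'|_*\le C\hbar^2k^2\rho^{-k}e^{C\hbar k}.\tag{9}$$
Indeed, the products with two or more factors are bounded by $\rho^{1-k}(e^{k\omega}-1-k\omega)$.

Summation over the paths through a block gives the operator $K_k=U^k\hat\zeta_k$. The block containing site 0 has as many positions as it has sites. Hence the terms with a cut add up to
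$$Z_n=\sum_{k_1+\dots+k_r=n}k_1\,{\rm tr}\,K_{k_r}\cdots K_{k_1}.$$
Equivalently,
$$\sum_{n\ge1}Z_nz^n=-z\frac{p'(z)}{p(z)},\qquad p(z)=\det\big(I-zU-\Sigma(z)\big),$$
where
$$\Sigma(z)=\sum_{k\ge1}z^kU^k(\hat\zeta_k-\delta_{k1}).$$

By (9), $\Sigma$ and $\Sigma'$ have operator norm $O(\hbar)$ in $|z|\le2$. Unitarity bounds the norm of $R(z)=(I-zU)^{-1}$ by $1/\big||z|-1\big|$. Thus all zeros of $p$ in this disc lie within $C\hbar$ of the unit circle. Deforming $\Sigma$ to zero shows that there are exactly $M$ of them. Call them $1/\lambda_j$.

The function
$$-z\frac{p'(z)}{p(z)}-\sum_j\frac{\lambda_jz}{1-\lambda_jz}$$
is analytic in the disc and is $O(M)$ on $|z|=2$. Cauchy's estimate gives $Z_n=\sum_j\lambda_j^n+O(M2^{-n})$, which proves (5).

### 4.3 The defect

Let $\Gamma$ be the oriented boundary of the annulus $\frac12<|z|<2$. On $\Gamma$ we have $p=\det(I-zU)\det(I-R\Sigma)$. The argument principle and an integration by parts give
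$$\sum_j\lambda_j^\nu-t_\nu=-\frac{\nu}{2\pi i}\oint_\Gamma z^{-\nu-1}\,{\rm tr}\Big[R\Sigma+\tfrac12(R\Sigma)^2\Big]dz+O(M\hbar^3).\tag{10}$$

*The linear term.* The spectral theorem gives
$$-\frac1{2\pi i}\oint_\Gamma z^{k-\nu-1}R(z)\,dz=U^{\nu-k}.$$
So the linear term in (10) equals $\nu\sum_k{\rm tr}\,U^\nu(\hat\zeta_k-\delta_{k1})$. By (9) and Lemma 4, the $\zeta_k'$ contribute $O(\hbar^2)$. By (8) and Lemma 3, what remains is
$$-i\hbar\nu\,{\rm tr}\,U^\nu\hat\chi^\infty+O(\hbar^2).$$
Apply the limit in Lemma 4 to each Fourier mode. The uniform bound in that lemma justifies dominated convergence. Since $A_x$ is constant along each orbit, the result is
$$-i\hbar\sum_xA_x\,P_\nu\chi^\infty(x)+o(\hbar)=-i\hbar\sum_xA_xc_x^\infty+o(\hbar).$$

*The quadratic term.* Expand $R=\sum_{m\ge0}(zU)^m$ on the inner circle and $R=-\sum_{m<0}(zU)^m$ on the outer one. Only terms of total degree $\nu$ in $z$ survive. For blocks of lengths $k$ and $l$, this leaves at most $k+l+\nu$ choices of the two exponents.

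The quadratic term is therefore a linear combination of traces ${\rm tr}\,U^\nu w$. By (9), the moduli of its coefficients add up to $O(\hbar^2)$, even when weighted by $2^{k+l}e^{\sigma p/4}$, where $p$ is the length of $w$.

Given $\delta>0$, all words outside a finite set independent of $M$ thus contribute at most $\delta M\hbar^2$. The words in that set contribute $O(\hbar^2)$, by Lemma 4. As $M\hbar=1/2\pi$, the quadratic term is $o(\hbar)$.

Combining these estimates with (2) gives
$$\sum_j\lambda_j^\nu=s_\nu+i\hbar\sum_xA_x(c_x-c_x^\infty)+o(\hbar).$$
Lemma 2 turns this into (6), and Theorem 1 is proved. ∎

### 4.4 The defect does not vanish

We show that $D_\nu(0)=\sum_x\beta_x\Delta_x^{-3/2}$ is negative for large $\nu$.

The Green function of the linear map is
$$G_{ij}=\gamma\Lambda_0^{-|i-j|},\qquad \gamma=(\Lambda_0-\Lambda_0^{-1})^{-1}.$$
The equation $\mathbf y=\mathbf q+GV'(\mathbf q)$ gives a period-preserving bijection between the orbits $\mathbf q$ of $f$ and the orbits $\mathbf y$ of $f_0$. We use it to regard all orbit data as functions on the phase space of $f_0$.

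Let $m$ be the solution near $\Lambda_0$ of $m=W''(q_0)-1/(m\circ f_0^{-1})$, and put $\ell=\log m$. Then $\log\Lambda_x$ is the sum of $\ell$ over the orbit.

Choose a Hölder exponent $\alpha>0$ so small that composition with $f_0^{\pm1}$ has norm at most $\Lambda_0^{1/4}$ on $C^\alpha$. Apply the analytic implicit function theorem to the equation for $m$ and to
$$q_0-y_0=-\sum_jG_{0j}\,V'(q_0)\circ f_0^j,\qquad 
g_{0j}=G_{0j}-\sum_iG_{0i}\,\big(V''(q_0)g_{0,j-i}\big)\circ f_0^i .$$
For the last equation use the norm $\sum_j\Lambda_0^{|j|/4}\|g_{0j}\|_{C^\alpha}$. It follows that $b,\ell\in C^\alpha$ depend analytically on $V$, in a small ball of the norm $\|\cdot\|_{\sigma/4}$. To first order,
$$q_0=y_0-\sum_jG_{0j}V'(y_j),\qquad g_{00}=\gamma-\sum_jG_{0j}^2V''(y_j),$$
$$\ell=\log\Lambda_0+\sum_{j\ge0}\Lambda_0^{-2j-1}V''(y_{-j}).$$

Two standard facts about a Hölder potential $\varphi$ for $f_0$ are needed [18, 19].

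- The normalized measures on the points of period $\nu$, weighted by $\exp\sum_{i<\nu}\varphi\circ f_0^i$, converge to the equilibrium state $\mu_\varphi$.
- The state $\mu_\varphi$ is analytic in $\varphi$ and unchanged by adding constants. For small $\varphi$, with integrals and covariances taken in Lebesgue measure,
$$\mu_\varphi(b)=\int b+\sum_{j\in\mathbb Z}{\rm Cov}(b,\varphi\circ f_0^j)+O\big(\|b\|_{C^\alpha}\|\varphi\|_{C^\alpha}^2\big).$$

Since $\Delta_x/\Lambda_x\to1$ uniformly as $\nu\to\infty$, the first fact gives
$$\lim_{\nu\to\infty}\frac{D_\nu(0)}{\nu\sum_x\Delta_x^{-3/2}}=\mu_{-3\ell/2}(b).\tag{11}$$

Under Lebesgue measure the $y_j$ are uniform and pairwise independent. Put $N=\int_0^1(V''')^2dq$, so that $\int V^{(5)}V'=N$ and $\int V^{(4)}V''=-N$. Up to errors $O(\|V\|_{\sigma/4}^3)$, formula (4) gives
$$\int b=-\tfrac12\gamma^3(-N+2N)+\gamma^3N=\tfrac12\gamma^3N,$$
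$$\sum_j{\rm Cov}(b,\ell\circ f_0^j)=-\tfrac12\gamma^3\int V^{(4)}V''=\tfrac12\gamma^3N .$$
Here we used $\sum_{j\ge0}\Lambda_0^{-2j-1}=\gamma$. Therefore
$$\mu_{-3\ell/2}(b)=-\tfrac14\gamma^3N+O\big(\|V\|_{\sigma/4}^3\big).$$

Hölder's inequality gives $\|V\|_{\sigma/4}\le(\sum|v_k|)^{3/4}\|V\|_\sigma^{1/4}$. Also $\sum|v_k|\le CN^{1/2}$ and $\sum|v_k|\le\|V\|_\sigma$. Hence
$$\|V\|_{\sigma/4}^3\le CN\|V\|_\sigma .$$
For small $\eta$, the limit (11) is thus strictly negative for every $V\ne0$.

Fix $\nu$ with $D_\nu(0)<0$. Consider the $M$ for which all the finitely many numbers $e^{2\pi iMS_x}$ are close to 1. These are return times of a torus translation to a neighbourhood of the origin, so they have bounded gaps. For them $|D_\nu(M)|\ge\frac12|D_\nu(0)|$. Equation (6) and Lemma 1(b) now prove Theorem 2. ∎

## 5. Discussion

The first correction to Gutzwiller's formula has two parts. The part $c_x^\infty$ is additive under repetition. Omitting it shifts the eigenvalues inferred from long orbits and the short-orbit sums consistently. The part $\beta_x/\Delta_x$ is exponentially small on long orbits, so its omission affects only the short ones. This mismatch is the defect in (6).

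As an example, take $a=3$ and $V=\kappa\cos2\pi q$ with small $\kappa\ne0$. There is a single fixed point, at $q=\frac12$. With $w=3+4\pi^2\kappa$,
$$|D_1(M)|=\frac{8\pi^4|\kappa|}{(w^2-4)(w-2)^{3/2}}$$
for every $M$. For this perturbation of Arnold's cat map, the exact identities fail for all large $M$.

The results have the following limits. They concern small analytic kicks in one freedom. The distinctness of phases is assumed in (7), as in [1], and is not proved. The argument does not decide whether individual $\lambda_j$ leave the unit circle, and it does not treat the question about graphs raised in [1]. It is natural to ask whether Theorem 2 holds for every area-preserving Anosov map of the torus which is not smoothly conjugate to a linear one.

## Appendix A. Proof of Lemma 3

**Poisson summation.** Put $G^{(n)}_{ij}=\sum_lG_{i,j+ln}$ and $G^{(\infty)}=G$. For finite $n$, $G^{(n)}$ inverts the Hessian $H_0$ of the linear action. Let $\Delta_0=\det H_0$ and $V_n=\sum_{j\bmod n}V(q_j)$.

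Let $\mathcal E^\pm$ multiply $e_{\mathbf k}$ by $\exp(\mp2\pi^2i\hbar\,\mathbf kG^{(n)}\mathbf k)$. Equivalently,
$$\mathcal E^+\Psi(\mathbf y)=\frac{\Delta_0^{1/2}}{(2\pi i\hbar)^{n/2}}\int_{\mathbb R^n}e^{i(\mathbf q-\mathbf y)H_0(\mathbf q-\mathbf y)/2\hbar}\,\Psi(\mathbf q)\,d\mathbf q .$$
Apply Poisson summation to $\langle\Psi\rangle$, using a smooth partition of unity by integer translates. The dual labels in one class modulo $H_0\mathbb Z^n$ combine into one integral over $\mathbb R^n$. This integral is centred at a periodic orbit $\mathbf y$ of $f_0$, with action $S^0_{\mathbf y}$. Thus, exactly,
$$\langle\Psi\rangle=\Delta_0^{-1/2}\sum_{\mathbf y}e^{iS^0_{\mathbf y}/\hbar}\,\mathcal E^+\big[e^{iV_n/\hbar}\Psi\big](\mathbf y).\tag{A1}$$

The phase in this integral is uniformly convex. Its unique critical point solves $\mathbf y=\mathbf q+G^{(n)}V'(\mathbf q)$. Denote the critical value by $\Theta(\mathbf y)$. At fixed $n$, stationary phase gives
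$$\mathcal E^+\big[e^{iV_n/\hbar}\Psi\big](\mathbf y)=\mathcal A(\mathbf y)\big[\Psi(\mathbf q)+O(\hbar)\big],\qquad\mathcal A=\Big(\frac{\Delta_0}{\det H(\mathbf q)}\Big)^{1/2}e^{i\Theta/\hbar}.\tag{A2}$$
For $\Psi=1$ the bracket is $1+i\hbar c+O(\hbar^2)$, with $c$ given by (3). At periodic orbits $S_x=S^0_{\mathbf y}+\Theta(\mathbf y)$. This yields (2), and also
$$s_n=\Delta_0^{-1/2}\sum_{\mathbf y}e^{iS^0_{\mathbf y}/\hbar}\mathcal A(\mathbf y).\tag{A3}$$

**A tree expansion uniform in $\hbar$.** We use the Brydges–Kennedy identity [20]. For any numbers $w_{\alpha\alpha'}$ on the pairs of $r$ vertices,
$$\sum_{\text{connected graphs}}\ \prod_{\text{edges}}(e^{w_{\alpha\alpha'}}-1)=\sum_{\text{trees }T}\ \prod_{T}w_{\alpha\alpha'}\int_{[0,1]^T}d\tau\,\exp\sum_{\alpha<\alpha'}\tau_{\alpha\alpha'}w_{\alpha\alpha'} .$$
Here $\tau_{\alpha\alpha'}$ is the minimum of the edge parameters on the path in $T$ from $\alpha$ to $\alpha'$. Set $\tau_{\alpha\alpha}=1$.

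For a density $\phi$ and $n\le\infty$, define
$$\mathcal T^\pm_n\phi=\sum_{r\ge1}\frac{(\pm4\pi^2)^{r-1}}{r!}\sum_T\sum_{\mathbf k_1,\dots,\mathbf k_r}\prod_\alpha\phi[\mathbf k_\alpha]\prod_T(\mathbf k_\alpha G\mathbf k_{\alpha'})\int d\tau\,e^{\mp i\hbar\Omega_n}\,e_{\mathbf k_1+\dots+\mathbf k_r},$$
$$\Omega_n=2\pi^2\sum_{\alpha,\alpha'}\tau_{\alpha\alpha'}\,\mathbf k_\alpha G^{(n)}\mathbf k_{\alpha'} .$$
In this sum, each of $\mathbf k_2,\dots,\mathbf k_r$ is also translated through all of $\mathbb Z$, keeping its coefficient.

For finite $n$, the logarithm of $\mathcal E^\pm e^{iP_n\phi/\hbar}$ is the usual sum over connected graphs, with $w_{\alpha\alpha'}=\mp4\pi^2i\hbar\,\mathbf k_\alpha G^{(n)}\mathbf k_{\alpha'}$. Apply the tree identity, and unfold the sum over images on each tree edge. This gives, as power series in $\phi$,
$$\mathcal E^\pm e^{iP_n\phi/\hbar}=e^{iP_n\mathcal T_n^\pm\phi/\hbar}.\tag{A4}$$

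To prove convergence, note that $\Omega_n$ is real and that $B=\sum_j|G_{0j}|\rho^{|j|}$ is finite. The diameter $D$ of the union of the supports is at most $\sum_\alpha d(\mathbf k_\alpha)$ plus the lengths of the $G$ edges. With the weight $\rho^D$, summing over translations therefore costs at most $B|\mathbf k_\alpha||\mathbf k_{\alpha'}|$ per edge.

Put $\kappa=\sum_\alpha|\mathbf k_\alpha|$ and $\delta=\sigma/6$. For $r\ge2$, Cayley's formula gives
$$\sum_T\prod_T|\mathbf k_\alpha||\mathbf k_{\alpha'}|=\kappa^{r-2}\prod_\alpha|\mathbf k_\alpha|\le(r-2)!\,\delta^{2-2r}e^{2\delta\kappa}.$$
Hence the $r$th term is an $r$-linear map from $\|\cdot\|_{\sigma,\rho}$ to $\|\cdot\|_{\sigma/2,\rho}$, of norm at most $(4\pi^2B/\delta^2)^{r-1}$. A factor $e^{-\delta\kappa}$ remains unused, and it absorbs any fixed power of $|\Omega_n|\le C\kappa^2$.

Thus $\mathcal T_n^\pm$ is analytic on a small ball and smooth in real $\hbar$, with bounds independent of $n$. In particular, (A4) is an identity of functions. The same bounds hold with 1 in place of $\rho$.

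Finally, $|G^{(n)}_{ij}-G_{ij}|\le B\rho^{|i-j|-n}$, so $|\Omega_n-\Omega_\infty|\le C\kappa^2\rho^{D-n}$. On the small ball this gives
$$\|\mathcal T_n^\pm\phi-\mathcal T^\pm_\infty\phi\|_{\sigma/2,1}\le C\hbar\rho^{-n}.\tag{A5}$$
The first $\hbar$-derivatives differ by $O(\rho^{-n})$. All of this also holds with $\sigma$ replaced by $\sigma/2$.

**Construction of $\psi^n$.** Apply $\mathcal T_n^+$ to the density $V(q_0)$ and expand:
$$\phi^n=\mathcal T_n^+V=\phi_0+\hbar\phi_1^n+\hbar^2\phi^n_2+O(\hbar^3).$$
Put $\phi^n_{\rm scl}=\phi_0+\hbar\phi_1^n$. Comparison of (A4) with (A2), as $\hbar\to0$ at fixed $n$, gives
$$P_n\phi_0=\Theta,\qquad e^{iP_n\phi^n_{\rm scl}/\hbar}=\mathcal A .$$
Define
$$\psi^n=\frac i\hbar\big(\mathcal T_n^-\phi_{\rm scl}^n-\mathcal T_n^-\phi^n\big).$$
Taylor's formula gives $\psi^n=-i\hbar\chi^n+O(\hbar^2)$. Here $\chi^n$ is the derivative of $\mathcal T_n^-$ at $\hbar=0$ and $\phi=\phi_0$, applied to $\phi_2^n$. The bound on $\psi^n-\psi^\infty$ follows from (A5), its derivative version, and the Lipschitz bound for $\mathcal T_n^-$.

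Since $\mathcal E^-$ inverts $\mathcal E^+$, equation (A4) yields
$$\mathcal E^+\big[e^{iV_n/\hbar}e^{P_n\psi^n}\big]=\mathcal A .\tag{A6}$$
Together with (A1) and (A3), this proves $s_n=\langle e^{P_n\psi^n}\rangle$.

Expanding the left side of (A6) by stationary phase shows that $P_n\chi^n=c_x$ on orbits of period $n$. The bounds on $\psi^n$ hold for all real $0<\hbar\le1$. Taking $\hbar=\rho^{-n/2}$ in them shows that $|\chi^n-\chi^\infty|_*\to0$.

Now regard an orbit of period $\nu$ as having period $r\nu$, divide by $r$, and let $r\to\infty$. Lemma 2 gives $P_\nu\chi^\infty=c_x^\infty$. ∎

## Appendix B. Proof of Lemma 4

**The operator recursion.** The matrix $X_{-1}$ shifts $q$ by $1/M$, so $X_0X_{-1}=e^{2\pi i/M}X_{-1}X_0$. Direct computation gives
$$X_{j-1}X_{j+1}=h(X_j),\qquad h(e^{2\pi iq})=e^{2\pi iM[W(q)-W(q-1/M)]}.\tag{B1}$$
Up to a constant phase, $h(X)=X^ae^{2\pi iv(X)}$. Here $v$ is real, with Fourier coefficients bounded by $2\pi|k||v_k|$.

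Multiply $X_0$ and $X_{-1}$ by $e^{2\pi i\theta_0}$ and $e^{2\pi i\theta_1}$, and define unitary matrices $X_j(\theta)$ by (B1). Let $\partial$ be either partial derivative in $\theta$. In the rest of this appendix, $\|\cdot\|$ is the operator norm.

For small $\eta$, the product rule and Duhamel's formula give
$$\|\partial h(X)\|\le(a+\tfrac12)\|\partial X\|,\qquad\|\partial^2h(X)\|\le(a+\tfrac12)\|\partial^2X\|+C\|\partial X\|^2 .$$
Induction on (B1), forwards and backwards in time, then yields
$$\|\partial X_j\|\le C(a+1)^{|j|},\qquad\|\partial^2X_j\|\le C(a+1)^{2|j|}.$$

Conjugation by a power of $U$ does not change ${\rm tr}\,U^\nu w$. We may therefore centre the word, so that all its times satisfy $|j|\le d/2+1$. Then
$$\|\partial^2w(\theta)\|\le Cp^2(a+1)^d .$$

**Fourier coefficients.** The word belongs to the closed $*$-algebra generated by $X_0(\theta)$ and $X_{-1}(\theta)$. Its Fourier series in $\theta$ therefore has the form
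$$w(\theta)=\sum_{\mathbf n\in\mathbb Z^2}w_{\mathbf n}\,X_0(\theta)^{n_0}X_{-1}(\theta)^{n_1},$$
with scalar coefficients. Parseval's identity for the normalized trace gives
$$\sum|w_{\mathbf n}|^2\le1,\qquad \sum|\mathbf n|^4|w_{\mathbf n}|^2\le Cp^4(a+1)^{2d}.$$
Split the sum at $|\mathbf n|=(p+1)(a+1)^{d/2}$ and apply the Cauchy–Schwarz inequality to each part:
$$\sum_{\mathbf n}|w_{\mathbf n}|\le C(p+1)(a+1)^{d/2}.\tag{B2}$$

**Traces of monomials.** We have ${\rm tr}\,U^\nu X_0^{n_0}X_{-1}^{n_1}=\langle e_{\mathbf k}\rangle$ on a ring of length $\nu$, where $\mathbf k\cdot\mathbf q=n_0q_0+n_1q_{-1}$. Checking on Fourier modes shows that
$$\big|\mathcal E^+[\Psi e_{\mathbf k}](\mathbf y)\big|=\big|\mathcal E^+\Psi(\mathbf y-2\pi\hbar G^{(\nu)}\mathbf k)\big| .$$
By (A4), $\mathcal E^+e^{iV_\nu/\hbar}=e^{iP_\nu\phi^\nu/\hbar}$. This is bounded uniformly in $\mathbf y$ and $\hbar$, because $P_\nu\phi_0$ is real. Hence (A1) gives $|\langle e_{\mathbf k}\rangle|\le C_\nu$ for all $\mathbf k$ and $M$. With (B2), this proves the first assertion.

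**The classical limit.** Fix the word and let $M\to\infty$. The two generators commute up to $O(1/M)$, and $h\to e^{2\pi iW'}$ uniformly. Approximate this limit by Laurent polynomials and use induction on (B1). This shows that $X_j(\theta)$ differs by $o(1)$ in norm, uniformly in $\theta$, from the ordered Fourier series of the classical function $e^{2\pi iq_j}$. The same then holds for $w$.

Thus each $w_{\mathbf n}$ tends to the corresponding Fourier coefficient of $w(x)$. The bound on $\sum|\mathbf n|^4|w_{\mathbf n}|^2$ makes this convergence hold in $\ell^1$. For each fixed $\mathbf k$, equations (A1) and (A2) give
$$\langle e_{\mathbf k}\rangle=\sum_xA_xe_{\mathbf k}(x)+O(\hbar).$$
Summing over $\mathbf n$, with the uniform bound on $\langle e_{\mathbf k}\rangle$, proves the second assertion. ∎
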